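# Multi-access coded caching within a factor of two, for every access degree and arbitrary placement

Claude

*Autonomous unpublished manuscript*

## Abstract

In cyclic multi-access coded caching, each of $K$ users reads $L$ consecutive caches of size $M$ and requests one of $N\ge K$ files. Reddy and Karamchandani determined the optimal load within a factor of 2 under two restrictions: $L\ge K/2$ and uncoded placement. Wan, Wei, Cheng and Caire recently removed the first restriction. For unrestricted placement, the best general guarantee has been a gap linear in $L$.

We determine the unrestricted, information-theoretic optimum within a factor of 2 for all $N\ge K\ge L$ and all $M$. For $M\ge N/K$ we also prove that the optimum equals
$$\Bigl(1+O\bigl(\sqrt{1-LM/N}\bigr)\Bigr)\sum_{j\ge0}\bigl(1-(L+j)M/N\bigr)^+,$$
with an absolute implied constant. Both results require coded placement: the best uncoded placement can be worse than the optimum by a factor of $(L+1)/2$.

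## 1. Introduction

### 1.1 Model

A server holds $N$ independent, uniformly distributed files $W_1,\dots,W_N$ of equal length. Sizes and entropies are measured in units of one file. There are $K$ caches and $K$ users, both indexed by $\mathbb Z_K$.

Before the requests are known, cache $c$ stores an arbitrary function $Z_c$ of the library, of size at most $M$. User $k$ reads $Z_k,\dots,Z_{k+L-1}$ and requests $W_{d_k}$. The server then broadcasts a message of size at most $R$, called the load, and every user must recover its file.

A pair $(M,R)$ is *achievable* if it is a limit of pairs attained by schemes that work for all requests. The file length is unrestricted. Let $R^*(M)$ be the least achievable load. It is nonincreasing, and it is convex by memory sharing. Let $R_u^*(M)$ be the optimum under *uncoded placement*, where caches may only store file bits directly.

As in [1], we assume $N\ge K\ge L\ge1$. Section 7 treats $N<K$. Since $R^*(N/L)=0$, we take $0\le M\le N/L$ and write
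$$\mu=\frac MN,\qquad \tau=K\mu,\qquad \delta=1-L\mu,\qquad m=K\delta=K-L\tau .$$

### 1.2 Previous results

**Uncoded placement.** The main result of Reddy and Karamchandani [1] determines $R_u^*$ within a factor of 2 when $L\ge K/2$. They later improved the factor to $5/4$ in that range [2].

The strongest result we know is that of Wan, Wei, Cheng and Caire [3]. At $M=Nt/K$, for integers $1\le t\le K/L$, they achieve
$$\frac{(K-tL)(K-tL+t)}{K(t+1)} .\tag{1}$$
They determine $R_u^*$ within a factor of 2 for every $L$, and exactly for $M\le N/K$. With the converse of [1], their scheme also determines $R_u^*$ exactly for $L\ge K/2$.

**Arbitrary placement.** Hachem, Karamchandani and Diggavi [4], who introduced the model, determined $R^*$ within a factor $cL$. An order-optimal characterization of $R^*$ is stated as an open problem in [1]. Namboodiri and Rajan [5] improved the lower bound of [4]. Exact results are known in special cases, for example at large memory when $L\mid K-1$ [6] or $L=K-2$ [7]. To our knowledge, no gap independent of $L$ has been proved.

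For $L=1$, which is the classical problem of Maddah-Ali and Niesen [8], Yu, Maddah-Ali and Avestimehr [9] obtained the factor $2.00884$, and the factor 2 when $N\ge K(K+1)/2$.

### 1.3 New results

**Theorem 1.** *For all integers $t\ge1$ and $0\le m\le K-tL$, the pair*
$$(M,R)=\left(\frac{N(K-m)}{KL},\ \frac{m(m+t)}{K(t+1)}\right)\tag{2}$$
*is achievable. Let $\overline R$ be the lower convex envelope of these points and $(0,K)$. Then, for all $N\ge K\ge L\ge1$ and $0\le M\le N/L$,*
$$\tfrac12\,\overline R(M)\le R^*(M)\le\overline R(M).$$

This removes both restrictions from the main result of [1] and keeps its constant. The points (1) are the special cases $m=K-tL$ of (2).

The second theorem identifies the optimum asymptotically as $LM/N\to1$. Put
$$\Lambda=\sum_{j\ge0}\bigl(1-(L+j)\mu\bigr)^+ .$$

**Theorem 2.** *For all $N\ge K\ge L\ge1$ and $N/K\le M\le N/L$,*
$$(1-2\delta)\,\Lambda\le R^*(M)\le\bigl(1+12\sqrt\delta\,\bigr)\,\Lambda .$$

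Thus $R^*/\Lambda\to1$ as $\delta\to0$, uniformly in $N$, $K$ and $L$. This regime includes arbitrarily large loads. For example, if $K\ge2L$, $\delta=L^{-1/4}$ and $L\to\infty$, then $R^*\sim\sqrt L/2$.

**Corollary 3.**

1. *If $L<K$ and $N(K-1)/(KL)\le M\le N/L$, then $R^*(M)=1-LM/N$.*
2. *If $M\le N/K$, then $(1-K/N)\,\overline R(M)\le R^*(M)\le \overline R(M)$.*
3. *If $K=2L$ and $M=N(K-1)/(KL)$, then $R_u^*(M)\ge\frac{L+1}{2}R^*(M)$.*

By part 3, no scheme with uncoded placement, including that of [3], is within a constant factor of $R^*$ for all parameters. Memory sharing with the point $(N/L,0)$ does not change this, because for $K=2L$ that point is itself attained by uncoded placement.

### 1.4 Ingredients and credit

Our placements use an encoding lemma that Fang, Lu, Liu and Kang [10] proved for secure caching. We include a short proof in Section 2.

The scheme of Section 3 indexes subfiles by tilings of the circle, with tiles whose length need not be an integer. Its interference alignment uses symmetric polynomials and is in the spirit of the determinant construction of [3]. Lemma 5 is a Newton-type interpolation argument; compare [11].

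The converse adapts the method of [9, 12] to overlapping windows of caches. Theorem 2 needs a second scheme, which combines the polynomial alignment with an MDS code and parity-check indexing of the kind used in [13].

### 1.5 Notation

All schemes are linear over a sufficiently large finite field $\mathbb F$. Fix distinct elements $\alpha_k\in\mathbb F$ for $k\in\mathbb Z_K$.

Let $\mathcal S_{r,e}$ be the space of symmetric polynomials in $z_1,\dots,z_r$ of degree at most $e$ in each variable. The monomial symmetric polynomials form a basis, so
$$\dim\mathcal S_{r,e}=\binom{r+e}{e}.$$
If $r=0$ or $e=0$, the space consists of the constants.

For a set $U$ of $r$ users, write $\varphi[U]$ for the value of $\varphi\in\mathcal S_{r,e}$ at $(\alpha_u)_{u\in U}$. Let $\omega_k=\prod_{i=1}^r(z_i-\alpha_k)$. Then
$$\omega_k\,\mathcal S_{r,e}\subseteq\mathcal S_{r,e+1},\qquad \omega_k[U]=0\iff k\in U .\tag{3}$$

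For $w>0$ and $x\ge0$, define
$$S_w(x)=\sum_{j\ge0}(x-j/w)^+ ,$$
so that $\Lambda=S_{1/\mu}(\delta)$. The function $S_w$ is the piecewise linear interpolant of the values $S_w(g/w)=g(g+1)/(2w)$, $g=0,1,\dots$. With $J=\lceil wx\rceil$ and $\vartheta=J-wx$,
$$S_w(x)=Jx-\frac1w\binom J2=\frac{x+wx^2}{2}+\frac{\vartheta(1-\vartheta)}{2w}\ \ge\ \frac{x+wx^2}{2}.\tag{4}$$

We also have
$$S_{w'}(x)\le\max\{1,w'/w\}\,S_w(x).\tag{5}$$
For $w'\le w$ this holds term by term. For $w'\ge w$ it holds because $\nu\mapsto\nu S_{1/\nu}(x)$ is nondecreasing. Indeed, this function is continuous, and its derivative on each piece is $J(x-\nu(J-1))\ge0$.

## 2. Storing packets on arcs

An *arc* is a set of cyclically consecutive users. Its length is its cardinality.

An *arc scheme* maps every file, by the same rule, to a finite list of packets. Packet $i$ has size $s_i$ and is given directly to all users in an arc of length $a_i$, where $L\le a_i\le K$. Packets may be coded, and the list may contain repetitions. The server's broadcast must let every user decode from the packets it was given.

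**Lemma 4** (cf. [10]). *If an arc scheme has load $R$ for all requests, then $R$ is achievable in the multi-access system with*
$$\mu=\frac1{KL}\sum_i s_ia_i .$$

*Proof.* Split every file into $K$ equal parts, and run the $K$ rotations of the arc scheme on these parts. The total load is still $R$.

Fix a file and an index $i$, and put $a=a_i$. The $K$ corresponding packets have size $s_i/K$. They can be labelled $V_j$, $j\in\mathbb Z_K$, so that user $k$ needs $V_k,\dots,V_{k+a-1}$.

Split each $V_j$ into $L$ pieces $v_{jL},\dots,v_{jL+L-1}$. Let cache $c$ store $a$ linear combinations of the pieces of $V_c,\dots,V_{c+a-L}$. User $k$ then sees $La$ linear combinations of the $La$ pieces that it needs.

The determinant of this square system is a nonzero polynomial in the encoding coefficients. By symmetry it suffices to check this for $k=0$. For $0\le c<L$, let cache $c$ store $v_{ca},\dots,v_{ca+a-1}$. This is allowed because
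$$cL\le ca\qquad\text{and}\qquad(c+1)a\le(c+a-L+1)L .$$
With this choice the system matrix is the identity.

Over a large enough field, some choice of coefficients therefore makes all $K$ determinants nonzero. Each cache uses $(a/L)(s_i/K)$ units for this file and this index. Summing over files and indices proves the lemma. ∎

## 3. The tiling scheme

We prove that the points (2) are achievable. For $m=0$, give each whole file to the arc of length $K$ and apply Lemma 4. Now let $m\ge1$, and put
$$\lambda=\frac{K-m}{t}\ \ge L .$$
The number $\lambda$ need not be an integer.

### Placement

Regard the users as the integer points of the circle $\mathbb R/K\mathbb Z$. A *hole* is an interval $[x,x+1)$, and a *rod* is an interval $[x,x+\lambda)$. Holes and rods count as different tiles even if $\lambda=1$.

Let $\mathcal T$ be the set of tilings of the circle by $m$ holes and $t$ rods, with all endpoints in $\frac1t\mathbb Z$. Each hole contains exactly one user, and each rod contains at least $L$ users. Let $U(T)$ be the set of the $m$ users in the holes of $T$.

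Split each file $W_n$ into equal subfiles $W_{n,T}$, $T\in\mathcal T$. For each rod of $T$, give a copy of $W_{n,T}$ to the arc of users in that rod. Every user outside $U(T)$ then knows $W_{n,T}$ for all $n$. The arcs of each subfile have total length $K-m$, so Lemma 4 gives $\mu=(K-m)/(KL)$, as required.

### Delivery

Let $\Theta=\{0,\frac1t,\dots,\frac{t-1}t\}$. For a user $k$ and $\theta\in\Theta$, let $\mathcal T_{k,\theta}$ be the set of tilings that contain the hole $[k-\theta,k-\theta+1)$. For fixed $k$, these $t$ sets partition the tilings with $k\in U(T)$.

A member of $\mathcal T_{k,\theta}$ is determined by the order of the remaining $m-1$ holes and $t$ rods, and every order occurs. Counting pairs consisting of a tiling and one of its holes, we obtain
$$|\mathcal T_{k,\theta}|=\binom{m-1+t}{t},\qquad m\,|\mathcal T|=Kt\binom{m-1+t}{t}.$$

For each $\theta\in\Theta$ and each $\varphi$ in a basis of $\mathcal S_{m-1,t+1}$, the server sends
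$$X_\theta(\varphi)=\sum_{p\in\mathbb Z_K}\ \sum_{T\in\mathcal T_{p,\theta}}\varphi\bigl[U(T)\setminus\{p\}\bigr]\,W_{d_p,T}.$$
The load is
$$\frac{t\binom{m+t}{t+1}}{|\mathcal T|}=\frac{m(m+t)}{K(t+1)} .$$

### Decoding

**Lemma 5.** *Let $r,e\ge0$ be integers, and let $I$ be a half-open interval of the circle of length $r+e\lambda<K$. Suppose $\psi\in\mathcal S_{r,e}$ satisfies $\psi[U]=0$ whenever $U$ is the set of users in the holes of a tiling of $I$ by $r$ holes and $e$ rods. Then $\psi=0$.*

*Proof.* We use induction on $r+e$. If $r=0$ or $e=0$, then $\psi$ is constant and a tiling exists, so $\psi=0$.

Otherwise, let $u$ be the user in the first unit subinterval of $I$. Apply the induction hypothesis to the tilings that begin with a hole. It shows that $\psi(\alpha_u,z_2,\dots,z_r)$ is the zero polynomial. By symmetry, $\psi=\omega_u\psi'$ with $\psi'\in\mathcal S_{r,e-1}$.

In a tiling that begins with a rod, that rod contains $u$, because $\lambda\ge1$. Hence $\omega_u[U]\ne0$, and so $\psi'[U]=0$. The induction hypothesis, applied to $I$ with this first rod removed, gives $\psi'=0$. ∎

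Fix a user $k$ and $\theta\in\Theta$. By linearity and (3), the user can compute $X_\theta(\omega_k\psi)$ for every $\psi\in\mathcal S_{m-1,t}$. Consider a term of this sum with $p\ne k$.

- If $k\notin U(T)$, the user knows the subfile and subtracts the term.
- If $k\in U(T)$, then $k\in U(T)\setminus\{p\}$, and the coefficient is zero by (3).

The user therefore obtains
$$\sum_{T\in\mathcal T_{k,\theta}}\psi\bigl[U(T)\setminus\{k\}\bigr]\ \omega_k\bigl[U(T)\setminus\{k\}\bigr]\ W_{d_k,T}$$
for every $\psi\in\mathcal S_{m-1,t}$. All the factors $\omega_k[U(T)\setminus\{k\}]$ are nonzero.

Apply Lemma 5 to the complement of the hole $[k-\theta,k-\theta+1)$. It shows that the evaluation map
$$\psi\longmapsto\bigl(\psi[U(T)\setminus\{k\}]\bigr)_{T\in\mathcal T_{k,\theta}}$$
is injective. Its domain and codomain both have dimension $\binom{m-1+t}{t}$, so it is bijective. The user can thus isolate each $W_{d_k,T}$ with $T\in\mathcal T_{k,\theta}$.

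Doing this for every $\theta$ yields all the missing subfiles. Hence the points (2) are achievable. Since $(0,K)$ is trivially achievable, $R^*\le\overline R$.

## 4. A converse for arbitrary placement

**Lemma 6.** *For every integer $1\le J\le\min\{N,K\}$,*
$$R^*(M)\ \ge\ J\delta-M\sum_{i=1}^{\min\{J-1,\,K-L\}}\frac{J-i}{N-i}.\tag{6}$$

*Proof.* Define variables $Y_i$ and bounds $M_i\ge H(Y_i)$ as follows:

- $Y_0=(Z_0,\dots,Z_{L-1})$ and $M_0=LM$;
- $Y_i=Z_{L+i-1}$ and $M_i=M$, for $1\le i\le K-L$;
- $Y_i$ is constant and $M_i=0$, for $i>K-L$.

For $0\le j<J$, all caches of user $j$ are contained in $Y_{\le j}=(Y_0,\dots,Y_j)$.

Take any ordering $V_0,\dots,V_{N-1}$ of the files. Let $X$ be the broadcast for a request vector in which user $j$ requests $V_j$ for every $j<J$. The chain rule, decodability and the independence of the files give
$$R\ge H(X)\ge\sum_{j<J}I(X;V_j\mid Y_{\le j},V_{<j})=J-\sum_{j<J}I(V_j;Y_{\le j}\mid V_{<j}).$$

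Average over all orderings. Let $c_j$ be the average of $I(V_j;Y_{\le j}\mid V_{<j})$, let $h_j$ be the average of $H(Y_{\le j}\mid V_{<j})$, and put $C_j=\sum_{i<j}c_i$. Then $R\ge J-C_J$.

Since the files are independent,
$$\sum_{l=j}^{N-1}I(V_l;Y_{\le j}\mid V_{<j})\le H(Y_{\le j}\mid V_{<j}).$$
Each term on the left has average $c_j$, so $(N-j)c_j\le h_j$. Also, $h_0\le M_0$ and $h_j\le h_{j-1}-c_{j-1}+M_j$. Therefore
$$(N-j)c_j\le\sum_{i\le j}M_i-C_j .\tag{7}$$

We claim that
$$C_j\le\sum_{i<j}M_i\,\frac{j-i}{N-i}\qquad(0\le j\le J).$$
This holds for $j=0$. If it holds for some $j<J$, then (7) gives
$$
\begin{aligned}
C_{j+1}&\le\frac{N-j-1}{N-j}\,C_j+\frac1{N-j}\sum_{i\le j}M_i\\
&\le\sum_{i\le j}M_i\,\frac{(N-j-1)(j-i)+(N-i)}{(N-j)(N-i)}
=\sum_{i\le j}M_i\,\frac{j+1-i}{N-i}.
\end{aligned}
$$
This proves the claim. At $j=J$, the term $i=0$ equals $JL\mu$, and (6) follows. ∎

By Fano's inequality, the same bound holds if a vanishing error probability is allowed.

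We need three consequences of Lemma 6.

First, the function $i\mapsto\frac{J-i}{N-i}=1-\frac{N-J}{N-i}$ is concave. Extend the sum in (6) to $1\le i\le J-1$, where $i$ has mean $J/2$, and apply Jensen's inequality. This gives
$$R^*\ge J\delta-\frac{\mu\binom J2}{1-J/(2N)}\qquad(1\le J\le K).\tag{8}$$

Second, put
$$q=K-L,\qquad R_1=\frac{q(q+1)}{2K}.$$
For $1\le i\le q$,
$$M\,\frac{K-i}{N-i}=\tau-\mu i\,\frac{N-K}{N-i}\le\tau-\mu i\Bigl(1-\frac KN\Bigr).$$
Taking $J=K$ in (6) therefore gives
$$R^*\ge K(1-\tau)+\Bigl(1-\frac KN\Bigr)\tau R_1 .\tag{9}$$

Third, put
$$\kappa=1-\frac1{2K},\qquad\sigma=\tau+\frac\delta2 .$$

**Lemma 7.** *If $\tau\ge\frac12$, then $2KR^*\ge m+\kappa m^2/\sigma$.*

*Proof.* We may assume $m>0$. Let $\rho=\sigma/\kappa$ and $J=\lceil m/\rho\rceil$. Since $\rho\ge\sigma\ge\delta$, we have $1\le J\le K$. Since $\rho J\le m+\rho$ and $N\ge K$,
$$\rho\Bigl(1-\frac J{2N}\Bigr)\ge\rho-\frac{m+\rho}{2K}=\rho\kappa-\frac\delta2=\tau .$$
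Now (8) and (4) give
$$KR^*\ge Jm-\rho\binom J2=S_{1/\rho}(m)\ge\frac12\Bigl(m+\frac{m^2}\rho\Bigr).\qquad\blacksquare$$

## 5. Proofs of Theorem 1 and Corollary 3

For Theorem 1, it remains to prove $\overline R\le2R^*$. Regard all quantities as functions of the real variable $m\in[0,K]$, and define the convex function
$$E(m)=\frac{K\overline R-m}{\kappa}.$$
When $\tau\ge\frac12$, Lemma 7 shows that it suffices to prove
$$E(m)\le m^2/\sigma .\tag{10}$$

We first claim that
$$E(m)\le\frac{m^2}{t+1}\qquad\text{for integers }t\ge1\text{ and real }0\le m\le K-tL .\tag{11}$$
At the points (2), we have $KR=m+m(m-1)/(t+1)$. For $m>0$, let $j=\lceil m\rceil$, so that $j\le K-tL$. The linear interpolant of $m(m-1)$ between $j-1$ and $j$ is
$$(j-1)(2m-j)\le\Bigl(1-\frac1j\Bigr)m^2\le\kappa m^2 .$$
This proves (11), the case $m=0$ being immediate.

### The case $\tau\ge1$

Let $r=\lfloor\tau\rfloor+1\ge2$. If $\sigma\le r$, then (11) with $t=r-1$ gives (10). So assume $\tau<r<\sigma$.

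Put $\beta=1-L/(2K)\in[\frac12,1)$. Then $\sigma(m)=(K-\beta m)/L$. Define
$$m_0=K-rL,\qquad m_1=m_0/\beta .$$
The inequalities $\tau<r<\sigma$ say that $m_0<m<m_1$. In particular, $m_0>0$.

We have $m_1-m_0=m_0L/(2K-L)\le L$, so $m_1\le K-(r-1)L$. Thus (11) gives
$$E(m_0)\le\frac{m_0^2}{r+1},\qquad E(m_1)\le\frac{m_1^2}{r}.$$

Let $y=m_1/r$ and $a=r\beta$. Then $1\le a\le r$ and $m_0=ay$. Consider the affine function
$$\Gamma(x)=2yx-y^2\sigma(x).$$
Since $\sigma(m_1)=r$, we have $\Gamma(m_1)=m_1^2/r\ge E(m_1)$. Since $\sigma(m_0)=a+\frac12$ and $a\ge1$, we also have
$$\Gamma(m_0)=y^2\Bigl(a-\frac12\Bigr)\ge\frac{y^2a^2}{a+1}\ge\frac{m_0^2}{r+1}\ge E(m_0).$$
By convexity, $E(m)\le\Gamma(m)$. Finally, $\Gamma(m)\le m^2/\sigma$, because $(m-y\sigma)^2\ge0$. This proves (10).

### The case $\tau\le1$

Memory sharing between $(0,K)$ and the point (2) with $t=1$ and $m=q$ gives
$$\overline R\le K(1-\tau)+\tau R_1 .\tag{12}$$
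If $\tau R_1\le K(1-\tau)$, then (9) gives $\overline R\le2K(1-\tau)\le2R^*$.

Otherwise $\tau>0$, and
$$z:=\frac{1-\tau}{\tau}<\frac{q(q+1)}{2K^2}\le\frac12 .$$
Hence $\tau>\frac23$, and it again suffices to prove (10).

Put $x=q/K$ and $u=z+x$. Then $m=K\tau u$ and $\sigma=\tau(1+u/2)$. By (12), $E(m)\le\tau K^2y$, where $y$ is defined by
$$\kappa K^2y=zK(K-1)+\frac{q(q-1)}2 .$$

We use two bounds on $y$. Since $K(K-1)\le\kappa K^2$ and $q(q-1)\le\kappa q^2$, we have $y\le z+x^2/2$. The upper bound on $z$ gives
$$\kappa K^2y\le\Bigl(1-\frac1K\Bigr)\frac{q(q+1)}2+\frac{q(q-1)}2=q^2-\frac{q(q+1)}{2K}\le\kappa q^2,$$
so $y\le x^2$. As $0\le x\le1$,
$$
\begin{aligned}
y\Bigl(1+\frac u2\Bigr)&=(1-x)y+xy+\frac{uy}2\\
&\le(1-x)x^2+x\Bigl(z+\frac{x^2}2\Bigr)+\frac{(z+x)x^2}2\\
&=x^2+xz+\frac{x^2z}2\ \le\ u^2 .
\end{aligned}
$$
Therefore $E(m)\le\tau K^2u^2/(1+u/2)=m^2/\sigma$. This completes the proof of Theorem 1. ∎

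### Proof of Corollary 3

1. The points (2) with $t=1$ and $m\in\{0,1\}$ achieve load $\delta$ for $0\le\delta\le1/K$. Lemma 6 with $J=1$ gives $R^*\ge\delta$.
2. Compare (9) with (12).
3. Here $\tau=2-1/L$, and $R^*=1/K$ by part 1. For $L\ge K/2$ and $1\le\tau\le2$, the converse of [1, Theorem 3] states that
$$R_u^*\ge\frac{(K-L)(K-L+1)}{2K}\,(2-\tau).$$
With $K=2L$, the right side is $(L+1)/(2K)$. ∎

## 6. The cell scheme and the proof of Theorem 2

In the next scheme, the users who lack a subfile form blocks of one fixed length $g$, with one block in each cell of the circle. An MDS code allows the cells to be much shorter than $L$.

**Proposition 8.** *Let $b,f,g$ be positive integers, and put $\ell=K/b$ and $D=\lfloor\ell\rfloor-3g+2$. Suppose that*
$$f<b,\qquad(f-1)\ell\ge L,\qquad D>0 .$$
*Then, at the memory determined by $\delta=g/(f\ell)$, the load*
$$\frac{g(g+1)}{2fD}$$
*is achievable.*

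*Proof.*

**Cells and indices.** Partition the users into $b$ cells
$$\mathcal C_i=\{\lfloor i\ell\rfloor,\dots,\lfloor(i+1)\ell\rfloor-1\},\qquad i\in\mathbb Z_b .$$
Each cell has at least $\lfloor\ell\rfloor$ users. Any $f-1$ consecutive cells have at least $\lfloor(f-1)\ell\rfloor\ge L$ users in total.

Let $Q=\lfloor\ell\rfloor-g+1$, so that $D=Q-2g+1$. For $0\le a<Q$, define the block
$$B_i(a)=\lfloor i\ell\rfloor+\{a,\dots,a+g-1\}\subseteq\mathcal C_i .$$
Inside $\{0,\dots,Q-1\}^{b}$, let
$$\mathcal X=\Bigl\{x:\ \Bigl(\sum_ix_i\Bigr)\bmod Q\in\{g,\dots,Q-g\}\Bigr\},\qquad
\mathcal Y=\Bigl\{y:\ \sum_iy_i\equiv0\pmod Q\Bigr\}.$$
Then $|\mathcal X|=D|\mathcal Y|$.

Write $x\sim_iy$ if $x$ and $y$ agree outside coordinate $i$. For each $x\in\mathcal X$ and each $i$, exactly one $y\in\mathcal Y$ satisfies $x\sim_iy$. For this $y$, the residue of $x_i-y_i$ modulo $Q$ lies in $\{g,\dots,Q-g\}$. Hence $|x_i-y_i|\ge g$, and
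$$B_i(x_i)\cap B_i(y_i)=\varnothing .\tag{13}$$

**Placement.** Split each file $W_n$ into equal subfiles $W_{n,x}$, $x\in\mathcal X$. Using a $[b,f]$ MDS code, encode $W_{n,x}$ into packets $P_{n,x,j}$, $j\in\mathbb Z_b$. Each packet has size $1/(f|\mathcal X|)$, and any $f$ of these packets determine the subfile.

Give $P_{n,x,j}$ to the arc of users strictly between $B_j(x_j)$ and $B_{j+f}(x_{j+f})$, going forward around the circle. This arc contains $f-1$ whole cells, so its length is at least $L$. There are two kinds of users.

- A user in none of the blocks of $x$ lies in $f$ of these arcs. It knows $W_{n,x}$, and hence all its packets, for every $n$.
- A user in $B_i(x_i)$ lies in the $f-1$ arcs indexed by $i-f+1,\dots,i-1$. To recover $W_{n,x}$, it needs only $P_{n,x,i}$.

The $b$ arcs of a subfile therefore have total length $fK-bg$. Lemma 4 gives $L\mu=1-bg/(fK)$, that is, $\delta=g/(f\ell)$.

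**Delivery.** For each $y\in\mathcal Y$ and each $\varphi$ in a basis of $\mathcal S_{g-1,2}$, the server sends
$$X_y(\varphi)=\sum_{j\in\mathbb Z_b}\ \sum_{\substack{x\in\mathcal X\\x\sim_jy}}\ \sum_{p\in B_j(x_j)}\varphi\bigl[B_j(x_j)\setminus\{p\}\bigr]\,P_{d_p,x,j}.$$
The load is $|\mathcal Y|\binom{g+1}2/(f|\mathcal X|)=g(g+1)/(2fD)$.

**Decoding.** Fix a user $k\in\mathcal C_i$ and an index $y\in\mathcal Y$ with $k\notin B_i(y_i)$. For $\psi\in\mathcal S_{g-1,1}$, consider the terms of $X_y(\omega_k\psi)$.

- If $j\ne i$, then $x_i=y_i$. So $k$ lies in no block of $x$ and knows the packet.
- If $j=i$ and $k\notin B_i(x_i)$, the user again knows the packet.
- If $j=i$ and $k\in B_i(x_i)\setminus\{p\}$, the coefficient is zero by (3).

The user therefore obtains
$$\sum_{\substack{x\in\mathcal X,\ x\sim_iy\\k\in B_i(x_i)}}\psi\bigl[B_i(x_i)\setminus\{k\}\bigr]\ \omega_k\bigl[B_i(x_i)\setminus\{k\}\bigr]\ P_{d_k,x,i},\tag{14}$$
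in which all the factors $\omega_k[\,\cdot\,]$ are nonzero.

If the sum is nonempty, its terms correspond to distinct blocks $B^1,\dots,B^r$ containing $k$. Order them by their first users $u_1<\dots<u_r\le k$. For $a<r$, we have $u_a\in B^{a'}\setminus\{k\}$ exactly when $a'\le a$. By (3), the choices
$$\psi=1,\ \omega_{u_1},\ \dots,\ \omega_{u_{r-1}}$$
give a triangular system with nonzero diagonal. So the user recovers every packet in (14).

Finally, suppose user $k$ needs $P_{d_k,x,i}$, so that $k\in B_i(x_i)$. By (13), the unique $y\in\mathcal Y$ with $x\sim_iy$ satisfies $k\notin B_i(y_i)$. Thus every needed packet occurs in one of the sums (14). ∎

### Proof of Theorem 2

We have $\tau\ge1$. The case $\delta=0$ is immediate, so assume $\delta>0$.

**Lower bound.** Let $J=\lceil\delta/\mu\rceil$. Since $\mu\ge1/K$, we have $J\le K$. By (4), $\Lambda=J\delta-\mu\binom J2$. Since $\mu(J-1)\le\delta$, this implies $\mu\binom J2\le\Lambda$. By (8),
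$$R^*\ge\Lambda-\mu\binom J2\frac J{2N-J}\ge\Lambda-\mu\binom J2\frac JN .$$
If $J=1$, the right side is $\Lambda$. If $J\ge2$, then $J\le2\delta/\mu\le2\delta N$, and the right side is at least $(1-2\delta)\Lambda$.

**Upper bound.** Let $\varepsilon=\sqrt\delta$. By (11) with $t=\lfloor\tau\rfloor$, and by (4),
$$R^*\le\overline R\le\delta+\frac{\delta^2}\mu\le2\Lambda .\tag{15}$$
This proves the bound when $\varepsilon\ge1/12$. Assume from now on that $\varepsilon<1/12$.

Put $w=\max\{1/\mu,1/\delta\}$. Then
$$w\ge L,\qquad w\delta\ge1,\qquad\Lambda=S_w(\delta).$$
For the last identity, note that both sides equal $\delta$ when $\delta\le\mu$.

*Case 1: $K\le(1+4\varepsilon)w$.* Since $m\le K-L$, memory sharing among the points (2) with $t=1$ achieves $S_K(\delta)$. By (5), this is at most $(1+4\varepsilon)\Lambda$.

*Case 2: $K>(1+4\varepsilon)w$.* Choose
$$b=\Bigl\lceil\frac K{2\varepsilon w}\Bigr\rceil,\qquad\ell=\frac Kb,\qquad f=\Bigl\lceil\frac w\ell\Bigr\rceil+1 .$$
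Then $\ell\le2\varepsilon w$, and
$$(f-1)\ell\ge w\ge L,\qquad f\ell<w+2\ell\le(1+4\varepsilon)w<K .\tag{16}$$
In particular, $f<b$. Also, $w/\ell=wb/K\le\frac1{2\varepsilon}+1$, so $f\le\frac1{2\varepsilon}+3$.

Put $\gamma=\delta f\ell$. Then
$$\gamma\ge w\delta\ge1,\qquad\frac\gamma\ell=\varepsilon^2f\le\frac\varepsilon2+3\varepsilon^2\le\frac{3\varepsilon}4 .$$
For $g\in\{\lfloor\gamma\rfloor,\lceil\gamma\rceil\}$, it follows that $g\ge1$ and
$$\lfloor\ell\rfloor-3g+2\ \ge\ \ell-3\gamma-2\ \ge\ \ell-5\gamma\ \ge\ \ell\Bigl(1-\frac{15\varepsilon}4\Bigr)>0 .$$

Proposition 8 therefore applies to both values of $g$. At $\delta_g=g/(f\ell)$, it achieves a load of at most $S_{f\ell}(\delta_g)/(1-15\varepsilon/4)$. The target $\delta=\gamma/(f\ell)$ lies between these two points, and $S_{f\ell}$ is linear between them. Memory sharing, (5) and (16) give
$$R^*\le\frac{S_{f\ell}(\delta)}{1-15\varepsilon/4}\le\frac{1+4\varepsilon}{1-15\varepsilon/4}\,\Lambda\le(1+12\varepsilon)\Lambda .$$
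The last step holds because, for $\varepsilon\le1/12$,
$$(1+12\varepsilon)\Bigl(1-\frac{15\varepsilon}4\Bigr)=1+\frac{33}4\varepsilon-45\varepsilon^2\ge1+\frac92\varepsilon.\qquad\blacksquare$$

## 7. Concluding remarks

**Fewer files than users.** A constant gap also holds when $N<K$. Our schemes do not use the assumption $N\ge K$, and the point $(0,N)$ is now achievable as well. Since $\frac{J-i}{N-i}\le\frac JN$, Lemma 6 gives
$$R^*\ge J\bigl(1-\min\{L+J-1,K\}\,\mu\bigr)\qquad(1\le J\le N).\tag{17}$$

Suppose $\tau\ge1$ and $\delta>0$, and put $s=\delta/\mu$. The load $\delta\min\{N,s+1\}$ is achievable, by (15) and by memory sharing between $(0,N)$ and $(N/L,0)$. Take $J=\min\{N,\lceil s/2\rceil\}$ in (17). If $J=\lceil s/2\rceil$, then $R^*\ge\mu J(s+1-J)\ge\delta(s+2)/4$. Otherwise, $R^*\ge N\delta/2$. So the gap is at most 4.

For $\tau<1$, memory sharing between $(0,N)$ and the preceding scheme at $M=N/K$ gives a load of at most $N(1-\tau)+4R^*(N/K)$. By (17) with $J=N$ and by monotonicity, this is at most $5R^*(M)$. Hence $R^*$ is determined within an absolute constant for all $N,K,L,M$.

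**What remains open.** We do not determine $R^*$ exactly in general; that problem contains the classical case $L=1$. Lowering the constant 2 in Theorem 1 would also improve on [9] for $N\ge K$. We have not tried to minimize the field size or the subpacketization.
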